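\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Th}[1]{Theorem~\ref{#1}}
\newcommand{\Lem}[1]{Lemma~\ref{#1}}
\newcommand{\Def}[1]{Def.~\ref{#1}}
\newcommand{\Sec}[1]{\S\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\ceil}[1]{{\lceil #1\rceil}}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defn}{Definition}

\title{Continuation of Rotational Orbits to the Horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dullin, Meiss and Sterling proposed symbolic codes for the rotational orbits and islands-around-islands of the area-preserving H\'enon map. They conjectured, on numerical evidence, that these are the codes reached by continuation to the horseshoe. We prove their class-one and class-two conjectures for all rational rotation numbers, and their rule for every higher class when the intermediate denominators are odd. The proof uses crossing numbers of orbits, which are conserved under continuation and which, together with reversibility, determine the code. It follows that class-one codes can be read from the symmetry lines at every parameter value, and that each irrational rotation number below that of the elliptic fixed point is realized by a compact invariant set semiconjugate to the rotation.
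\end{abstract}

\section{Introduction}

A periodic orbit of the area-preserving H\'enon map \cite{Henon69} can be named in two ways. For large values of the parameter the bounded orbits form a horseshoe \cite{Devaney79}, so an orbit that can be continued that far acquires a binary code \cite{SDM99}. On the other hand, many orbits are born as satellites of an elliptic orbit. Satellites of the elliptic fixed point are said to have class one, their satellites have class two, and so on \cite{Meiss86}. An orbit of class $c$ is then named by a string of rotation numbers $\omega_1:\ldots:\omega_c$. To translate one name into the other, the orbit must be followed through a range of parameters in which the map is neither hyperbolic nor nearly integrable.

Dullin, Meiss and Sterling \cite{DMS05} proposed such a translation, in which the symbols are read from a partition into wedges. Their Conjecture~1 asserts that each class-one orbit continues to the horseshoe and has the wedge code there. Their Conjecture~2 asserts that the wedge rule gives the codes of class two. They tested these statements numerically, the first for periods up to $99$ and the second mainly for denominators up to $13$. They also stated a rule for every class, which they tested in a few cases.

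The closest rigorous work is that of Holmes and Williams \cite{Holmes85}. They showed that for $p/q<\frac12$ the suspended horseshoe has exactly two orbits of period $q$ that are $(p,q)$ torus knots, and related them to the resonant bifurcations of the H\'enon map. Since knot type is conserved, this identifies the only possible destinations of a class-one orbit. Holmes \cite{Holmes86} studied the cabled knots produced by period multiplying. At higher class, however, the invariants we use are shared by several codes, and symmetry is needed to choose among them. Yorke and Alligood \cite{Yorke85} followed paths of orbits out of a horseshoe to obtain period-doubling cascades. A theorem of Franks \cite{Franks90} gives periodic orbits with prescribed rotation number for each fixed map, but does not connect them as the parameter varies. We know of no previous proof of either conjecture.

Our main result is \Th{thm:main} in \Sec{sec:continuation}. It says that a symmetric horseshoe orbit is born in the $\omega_c$ bifurcation of the elliptic $\omega_1:\ldots:\omega_{c-1}$ orbit if and only if it has one of the proposed codes. There is no restriction on the rational rotation numbers when $c\le2$. For $c\ge 3$ it suffices that the denominators of $\omega_2,\ldots,\omega_{c-1}$ be odd. No twist, monotonicity or genericity hypothesis is needed. For class one, \Th{thm:classOne} adds that every orbit that bifurcates from the elliptic fixed point is symmetric and does reach the horseshoe. In \Sec{sec:boundary} we deduce that the symmetry lines form a symbol boundary for these orbits, and we treat irrational rotation numbers.

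The conserved quantities are introduced in \Sec{sec:crossing}. The use of nodal counts to control a branch goes back to Rabinowitz \cite{Rabinowitz71}, and continuation through singular points of an analytic branch to Dancer \cite{Dancer73}. For twist recurrences, crossings are the basis of the braid theory of \cite{Ghrist03}. In \Sec{sec:rotational} and \Sec{sec:classC} we show that a symmetric orbit with the crossing numbers of a class-$c$ orbit must have a wedge code. The angular order used there is adapted from the discontinuous lifts of over-rotation theory \cite{Blokh12,Bhattacharya19}. Our four-letter alphabet records the two ambiguous symbols of \cite{DMS05}; block symbols for resonance zones have also been used by Yamaguchi and Tanikawa \cite{Yamaguchi09}.

\section{Continuation and Crossing Numbers}\label{sec:crossing}

We write the map as $f(x,x')=(x',-x-k+x'^2)$, so that an orbit is a sequence $x=(x_t)$ with
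\begin{equation}\label{eq:henon}
 x_{t+1}+x_{t-1}=x_t^2-k .
\end{equation}
The shift is $(\sigma x)_t=x_{t+1}$. An orbit is \emph{symmetric} about a \emph{center} $m\in\frac12\Z$ if $x_{2m-t}=x_t$ for all $t$. The fixed points are $x_\pm=1\pm\sqrt{1+k}$.

Summing \Eq{eq:henon} over a period $Q$ gives $\sum(x_t-1)^2=Q(1+k)$. Thus periodic orbits require $k\ge-1$, and at $k=-1$ there is only the fixed point. Evaluating \Eq{eq:henon} where $|x_t|$ is largest gives $|x_t|\le x_+$. When $k>5+2\sqrt5$ the bounded orbits form a hyperbolic set, and the \emph{code} $s_t=\sgn x_t$ is a bijection from them to $\{-,+\}^{\Z}$ \cite{Devaney79}. In this range $x_t^2\ge k-2x_+>1$.

\subsection{Arcs}

The $Q$-periodic solutions of \Eq{eq:henon} satisfy $Q$ polynomial equations with leading terms $x_t^2$. There are therefore finitely many complex solutions for each $k$, and the pairs $(x,k)$ form an algebraic curve. The real points of its normalization form a real-analytic one-dimensional manifold. To move along this manifold is to follow a branch of orbits, passing through singular points by analytic continuation. On this manifold the function $k$ is proper, is bounded below, and has finitely many critical points. The ends of the manifold correspond one-to-one to the $Q$-periodic codes.

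\begin{defn}[Arc]
Let $s$ be a code of least period $Q>1$. Follow the manifold from the end $s$ to the first point at which the least period is smaller than $Q$. The result is the \emph{arc} of $s$, parametrized by $b\in[0,\infty)$, and the point $b=0$ is its \emph{birth}. If there is no such point, the arc is the whole component, parametrized by $b\in\R$, and it joins $s$ to a different code. The arc of the code $(-)^\infty$ is the family $x_-(k)$, born at $k=-1$.
\end{defn}

We do not assume that $k$ is monotone along an arc, or that the analytic map $b\mapsto(x,k)$ is an immersion. By analyticity, if $s$ is symmetric about $m$ then so is every orbit on its arc.

\subsection{Crossing Numbers}

We need some standard facts about the Jacobi equation
\begin{equation}\label{eq:jacobi}
 d_{t+1}+d_{t-1}=V_td_t
\end{equation}
with a real $Q$-periodic potential $V$; see e.g.\ \cite{Teschl00}. Extend a nonzero solution to real $t$ by linear interpolation. It changes sign at each of its zeros, and the zeros of two independent solutions interlace. The zeros have a density $2\rho(V)$ that does not depend on the solution and is continuous in $V$. If $Q\rho\notin\Z$ then $1$ is not a Floquet multiplier, and if $2Q\rho\notin\Z$ then the multipliers are $e^{\pm2\pi iQ\rho}$.

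If $x$ and $y$ are orbits for the same $k$, then $x-y$ solves \Eq{eq:jacobi} with $V=x+y$. For periodic orbits we define the \emph{crossing number}
\[
 \nu(x,y)=\rho(x+y).
\]
When $x=y$, \Eq{eq:jacobi} is the variational equation, and we call $\nu(x,x)$ the \emph{winding number} of $x$. The winding number of $x_+$ is zero. That of $x_-$ increases from $0$ to $\frac12$ as $k$ goes from $-1$ to $3$, and then stays at $\frac12$. It reaches $\omega$ when $x_-=\cos2\pi\omega$, that is, at
\[
 k(\omega)=\cos(2\pi\omega)\,(\cos(2\pi\omega)-2).
\]

\begin{lem}[Conserved Quantities]\label{lem:conserved}
Let $x\ne y$ be $Q$-periodic orbits for the same $k$. Then $Q\nu(x,y)\in\Z$. If both are symmetric about $m$, then $x_{\ceil m}\neq y_{\ceil m}$.
\end{lem}
\begin{proof}
The difference $d=x-y$ changes sign an even number of times in each period. If $d$ is symmetric about $m$ and vanishes at $\ceil m$, then symmetry and \Eq{eq:jacobi} force it to vanish at two consecutive times. Hence it vanishes identically.
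\end{proof}

Thus $\nu(x,y)$, and the sign of $x-y$ at a common center, are constant along any continuous family of distinct pairs.

\section{Rotational Codes}\label{sec:rotational}

In order to treat all classes together we use two ordered alphabets,
\[
 {\cal A}_2=\{E<P\},\qquad {\cal A}_4=\{E<R<D<L\}.
\]
The first is the alphabet of the horseshoe, with $E=-$ and $P=+$. The letters of the second will stand for blocks of symbols. Each letter has an orientation: $\iota=-1$ for $E$ and $D$, and $\iota=+1$ for $P$, $R$ and $L$. A \emph{word} is a periodic bi-infinite sequence in one of these alphabets, and $e=E^\infty$. A word $u$ is symmetric about $m$ if $u_{2m-t}=\bar u_t$, where the bar exchanges $L$ and $R$ and fixes the other letters.

\subsection{Ordering}

Write $u^t=u_tu_{t+1}\ldots$ for a tail of $u$. Tails are compared in the usual signed lexicographic order. For words $u\ne v$ let $o_t=o_t(u,v)$ be $+1$ if $u^t>v^t$ and $-1$ otherwise. These signs are determined by the rule
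\begin{equation}\label{eq:order}
 o_t=\begin{cases}
 +1, & u_t>v_t,\\
 -1, & u_t<v_t,\\
 \iota(u_t)\,o_{t+1}, & u_t=v_t .
 \end{cases}
\end{equation}
There is a \emph{flip} at $t$ if $o_t\ne o_{t+1}$; we then put $\chi_t=1$, and otherwise $\chi_t=0$. The \emph{weight} is $w_t=+1$ if at least one of $u_t,v_t$ is $E$, and $w_t=-1$ if not. Denoting the time average by $\langle\cdot\rangle$, we define
\[
 \nu(u,v)=\tfrac12\langle w_t\chi_t\rangle .
\]
In ${\cal A}_2$ every flip has weight $+1$.

\begin{lem}[Crossings in the Horseshoe]\label{lem:horseshoe}
Let $k>5+2\sqrt5$, and let $x\neq y$ be periodic orbits with codes $u,v$. Then $\nu(x,y)=\nu(u,v)$. If both are symmetric about $m$, then $x_{\ceil m}-y_{\ceil m}$ has the sign $o_{\ceil m}(u,v)$.
\end{lem}
\begin{proof}
Put $d=x-y$ and $V=x+y$. Where the codes differ, $\sgn d_t=o_t$. Where they agree, $|V_t|>2$ and $\sgn V_t=\iota(u_t)$. At such a time a solution $g$ of \Eq{eq:jacobi} with $g_t\neq0$ and $|g_t|\ge|g_{t-1}|$ satisfies
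\begin{equation}\label{eq:growth}
 |g_{t+1}|>|g_t|,\qquad \sgn g_{t+1}=\iota(u_t)\sgn g_t .
\end{equation}

Let $i<j$ be consecutive times at which the codes differ, with $n$ letters $E$ strictly between them. By \Eq{eq:growth}, the solution with $g_i=0$, $g_{i+1}=1$ has $n$ zeros in $(i,j]$. By interlacing, $d$ has $n$ or $n+1$ zeros in $(i,j)$. The number of flips in $[i,j)$ is also $n$ or $n+1$. The parity of each number is fixed by $o_io_j$, so they are equal. This proves the first claim.

For the second, we may suppose that the codes agree at $t=\ceil m$. Symmetry gives $d_{t+1}=\frac12V_td_t$ or $d_{t+1}=(V_t-1)d_t$. Hence $d$ satisfies \Eq{eq:growth} from $\ceil m$ until the codes first differ, and so its sign obeys \Eq{eq:order} there.
\end{proof}

Let $u\ne e$. A tail $u^t$ is \emph{low} if it is smaller than $e$ and \emph{high} if it is larger. By \Eq{eq:order},
\begin{equation}\label{eq:low}
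 u^t\text{ is low}\iff u_t=E\text{ and }u^{t+1}\text{ is high}.
\end{equation}
Let $\ell_t=1$ for low tails and $\ell_t=0$ for high ones. Low times are isolated, and each accounts for two flips of the pair $(u,e)$, so $\nu(u,e)=\langle\ell_t\rangle$. In particular the denominator of $\nu(u,e)$ divides every period of $u$.

The \emph{angular order} lists the low tails in increasing order, followed by the high tails in decreasing order. A \emph{lift} of $u$ is a sequence $\varphi_t=(n_t,u^t)$, with integers $n_{t+1}=n_t+\ell_{t+1}$. Such pairs are ordered first by the integer and then by the angular order. We write $\varphi_t+n$ for $(n_t+n,u^t)$. Two words \emph{cross} at $t$ if they have lifts whose order at $t+1$ is opposite to their order at $t$.

\begin{lem}[Defect Formula]\label{lem:defect}
Let $u$, $v$ and $e$ be distinct words. Then
\[
 \nu(u,e)+\nu(v,e)-2\nu(u,v)=\langle\delta_t\rangle
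\]
for a periodic sequence $\delta_t\ge0$. Moreover $\delta_t>0$ exactly when
\begin{itemize}
\item[(i)] $u$ and $v$ cross at $t$, or
\item[(ii)] neither $u_t$ nor $v_t$ is $E$, and both $u^{t+1}$ and $v^{t+1}$ are low.
\end{itemize}
Finally, $\delta_t>0$ whenever $u_t=v_t=D$.
\end{lem}
\begin{proof}
Let $\ell_t$ and $\ell'_t$ belong to $u$ and $v$, and set
\[
 \delta_t=\ell_t+\ell'_t-\ell_t\ell'_t+\ell_{t+1}\ell'_{t+1}-w_t\chi_t .
\]
This has the required average. It is positive when $u_t=v_t=D$, because then $w_t\chi_t=-1$.

Suppose that $u^t$ precedes $v^t$ in the angular order, and choose lifts with $\varphi_t<\varphi'_t<\varphi_t+1$. The words cross exactly when these inequalities fail at $t+1$. A low tail is followed by a high one, so the following cases are exhaustive.
\[
\begin{array}{l|l|c|c|c}
 u^t,\ v^t & u^{t+1},\ v^{t+1} & \chi_t & \text{crossing} & \delta_t\\ \hline
 \text{low, low} & \text{high, high} & 1 & \text{no} & 0\\
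 \text{low, high} & \text{high, low} & 1 & \text{no} & 0\\
 \text{low, high} & \text{high, high} & 0\text{ or }1 & \text{iff }\chi_t=0 & 1-\chi_t\\
 \text{high, high} & \text{high, low} & 0 & \text{no} & 0\\
 \text{high, high} & \text{either, high} & 0\text{ or }1 & \text{iff }\chi_t=1 & \chi_t\\
 \text{high, high} & \text{low, low} & 0\text{ or }1 & \text{iff }\chi_t=0 & 1-w_t\chi_t
\end{array}
\]
In the first three rows $u_t=E$, so $w_t=1$. In the fifth row $v_t\ne E$ by \Eq{eq:low}, and $u_t\ge v_t$, so $w_t=-1$. The lemma can now be read from the table.
\end{proof}

\subsection{Words with a Phase}

From now on $\omega=p/q\in(0,\frac12]$ is in lowest terms, and $\theta_t=\alpha+\omega t \bmod 1$. We also use this notation for $t\in\frac12\Z$. The next definition is the wedge rule, with some freedom left on the wedge boundaries.

\begin{defn}[Phase]\label{def:phase}
Let $\omega<\frac12$. A word $u$ has \emph{phase} $\alpha$ if its letters obey
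\[
\begin{array}{c|cccccc}
 \theta_t & (-\omega,\omega) & \omega & (\omega,\frac12) & \frac12 & (\frac12,1-\omega) & 1-\omega\\ \hline
 u_t & E & E\text{ or }L & L & \text{not }E & R & E\text{ or }R
\end{array}
\]
and if $u_{t-1}$ and $u_{t+1}$ are not both $E$ when $\theta_t=0$. In ${\cal A}_2$, read $P$ for $L$ and $R$. For $\omega=\frac12$, a word $u\ne e$ has phase $\alpha\in\{0,\frac12\}$ if $u_t=E$ whenever $\theta_t=0$.
\end{defn}

\begin{defn}[Rotational Word]
For $\alpha\in\frac1{2q}\Z$, the \emph{rotational word} is the word of phase $\alpha$ that avoids $E$ at $\theta_t=\pm\omega$ and has $D$ (in ${\cal A}_2$, $P$) at $\theta_t=\frac12$. It is \emph{elliptic} if $\alpha\in\frac1q\Z$ and \emph{hyperbolic} otherwise. For $\omega=\frac12$ only the elliptic case occurs.
\end{defn}

A rotational word is symmetric about every $m$ with $\theta_m\in\{0,\frac12\}$. In ${\cal A}_2$ it has $u_t=-$ exactly when $\theta_t\in(-\omega,\omega)$, which is the class-one code of \cite{DMS05}. As in that paper, ``elliptic'' and ``hyperbolic'' are names for codes; the stability of the orbit may change along its arc.

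\begin{lem}\label{lem:phase}
If $u$ has a phase for $\omega$, then $\nu(u,e)=\omega$. If $v\ne u$ has a different phase for $\omega$, then $\nu(u,v)=\omega$.
\end{lem}
\begin{proof}
For $\omega=\frac12$, \Eq{eq:low} shows that $u^t$ is low exactly when $\theta_t=0$. Each of the two pairs then flips at every step, with weight $+1$.

Let $\omega<\frac12$. The phases $\theta_t$ visit $[\omega,1-\omega]$, so \Def{def:phase} implies $u\ne e$. Represent $\theta_t$ by $\vartheta_t\in[0,1]$. When $\theta_t=0$, take $\vartheta_t=0$ if $u_{t+1}\ne E$ and $\vartheta_t=1$ if $u_{t+1}=E$. We claim that
\begin{equation}\label{eq:lowPhase}
 u^t\text{ is low}\iff \vartheta_t<\omega,\ \text{ or }\ \vartheta_t=\omega\text{ and }u_t=E .
\end{equation}
Mark the times that satisfy the right side. A marked time carries $E$ and is followed by an unmarked time. An unmarked time that carries $E$ has $\vartheta_t\ge1-\omega$ and is followed by a marked time; for $\vartheta_t=1-\omega$ this uses the condition on $u_{t\pm1}$ in \Def{def:phase}. Thus the marked times obey \Eq{eq:low}, which has a unique solution since $u\ne e$. This proves the claim. It follows that $\vartheta_{t+1}=\vartheta_t+\omega-\ell_{t+1}$, and hence $\nu(u,e)=\omega$.

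Next we show that the angular order of $u^t$ and $v^t$ is the order of their values of $\vartheta$. By \Eq{eq:lowPhase} this amounts to the following comparison: low tails are smaller than high ones, low tails increase with $\vartheta$, and high tails decrease with $\vartheta$. It is enough to check that this comparison obeys \Eq{eq:order}.
\begin{itemize}
\item Suppose the letters differ. A tail that starts with $E$ is low or has $\vartheta\ge1-\omega$. The other tails are high, with $\vartheta\le1-\omega$, and their first letters do not increase with $\vartheta$. So the comparison agrees with the order of the letters.
\item Suppose both letters are $E$. One step exchanges low and high tails, and translates $\vartheta$ by a constant within each group. So the comparison is reversed.
\item Suppose both letters are equal and not $E$. They are not $D$, since the phases differ. The tail with smaller $\vartheta$ remains high. The other becomes low, or remains high with the larger $\vartheta$. So the comparison is preserved.
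\end{itemize}
Lifts are therefore ordered like the real numbers $n_t+\vartheta_t$. These advance by $\omega$ at each step, so the words never cross. A letter other than $E$ is followed by a low tail only when $\theta_t=1-\omega$, so case (ii) of \Lem{lem:defect} does not occur either. Thus $\delta_t\equiv0$ and $\nu(u,v)=\omega$.
\end{proof}

\subsection{Symmetry}

For symmetric words, \Lem{lem:phase} has a converse.

\begin{lem}[Rigidity]\label{lem:rigid}
Let $u\neq e$ be a symmetric word with $\nu(u,e)=\omega$, and with $\nu(u,\sigma^ju)=\omega$ whenever $q\nmid j$. Then $u$ has a phase $\alpha\in\frac1{2q}\Z$ such that $\theta_m\in\{0,\frac12\}$ at each of its centers $m$. If $u$ has period $q$, it is the rotational word of this phase.
\end{lem}
\begin{proof}
The least period of $u$ is a multiple of $q$. \Lem{lem:defect} therefore applies to each pair $(u,\sigma^ju)$ with $q\nmid j$, and gives $\delta_t\equiv0$. Fix a lift $\varphi$ of $u$, and for $r\in\Z$ put
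\[
 K_r=\{\varphi_t+n:\ pt+qn=r\}.
\]
One time step maps $K_r$ onto $K_{r+p}$, and $K_{r+q}=K_r+1$. For $q\nmid j$ the order of $\varphi_{t+j}$ and $\varphi_t+n$ does not depend on $t$. Since $n_t=\omega t+O(1)$, it is the order of $j\omega$ and $n$. Consequently every point of $K_r$ precedes every point of $K_{r+1}$.

Call a point positive if its integer is at least zero, and negative otherwise. After shifting $u$ and changing the lift, we may assume that $K_0$ is the first of these sets to contain a positive point. Then $K_r$ is negative for $r<0$ and positive for $r>0$. Call $r=pt \bmod q$ the \emph{position} of the time $t$.

A tail is low exactly when one of its lifts is positive and has a negative predecessor. Hence the tails in positions $0<r<p$ are low, those in positions $p<r<q$ are high, and a point of $K_0$ is low exactly when it is positive. By \Eq{eq:low}, the letter $E$ does not occur in positions $p<r<q-p$.

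We claim that only $E$ occurs in positions $|r|<p$. This is clear for low tails. The remaining tails belong to negative points of $K_r$ with $-p<r\le0$, and these are high with low successors. The same is true of the predecessor, in $K_{-p}$, of a positive point of $K_0$. This predecessor comes earlier and has the same integer $-1$, so its tail is larger. If one of the remaining tails began with a letter other than $E$, then so would the larger tail. This is case (ii) of \Lem{lem:defect}, a contradiction.

If $q=2$, we have shown that $u$ has phase $0$. Letters other than $E$ occur only at odd times, so each center is an integer. If the period is two, symmetry makes the odd letter $D$ or $P$. This finishes the case $q=2$.

Let $q\ge3$, and let $t$ have position $0$. The tails $u^{t-1}$ and $u^{t+2}$ are high, since their positions are $q-p$ and $2p$. By \Eq{eq:low}, $u_{t+1}\ne E$ if $u^t$ is low, and $u_{t-1}\ne E$ if $u^t$ is high. So these two letters are not both $E$. Since $K_0$ contains a positive point, the positions in which only $E$ occurs form one of the intervals $-p<r<p$ and $-p\le r<p$. Every reflection symmetry of $u$ preserves this proper interval of $\Z/q\Z$. It therefore acts as $r\mapsto-r$ in the first case, and as $r\mapsto-1-r$ in the second. Set $\theta=r/q$ or $\theta=(r+\frac12)/q$ accordingly. Then each reflection acts as $\theta\mapsto-\theta$, and the letters $E$ are placed as \Def{def:phase} requires.

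It remains to identify the other letters when the alphabet is ${\cal A}_4$. Let $X\ne E$ occur at a phase $\theta\in[\omega,\frac12)$, so that $\bar X$ occurs at $1-\theta$. Both tails are high, and the first precedes the second, so $X\ge\bar X$. Thus $X$ is $L$ or $D$. By the last statement of \Lem{lem:defect}, $D$ cannot occur in two different positions. Hence $X=L$ and $\bar X=R$, and $u$ has the stated phase.

Finally suppose that the period is $q$. If the phases $\pm\omega$ occur we are in the first case, so their letters are not $E$. A letter at phase $\frac12$ equals its own conjugate. Hence $u$ is the rotational word.
\end{proof}

\section{Codes of Higher Class}\label{sec:classC}

\subsection{A Substitution Rule}

Fix an alphabet and a rotation number $\omega=p/q$, and assume that $q$ is odd if the alphabet is ${\cal A}_4$. Then the elliptic word contains no $D$, and a word of phase $0$ can differ from the elliptic word of phase $0$ only at times $t\equiv\pm1 \bmod q$. We use new letters to record these differences.

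\begin{defn}[Substitution]
Let $B$ be the block at times $0,\ldots,q-1$ of the elliptic word of phase $0$. For $\omega<\frac12$ and $X\in{\cal A}_4$, the block $Z_\omega(X)$ is obtained from $B$ by putting $E$ at time $1$ if $X\in\{L,D\}$, and at time $q-1$ if $X\in\{R,D\}$. For $\omega=\frac12$ the new alphabet is ${\cal A}_2$, with $Z_\omega(E)=EP$ and $Z_\omega(P)=EE$. The word $Z_\omega u$ has the block $Z_\omega(u_n)$ at times $qn,\ldots,qn+q-1$.
\end{defn}

The map $Z=Z_\omega$ is injective, and $Z\sigma=\sigma^qZ$. Every word of phase $0$ has the form $Zu$. Conversely, suppose that $u$ has a phase for some rotation number. Then $u$ contains $E$, and a letter $R$ or $D$ is never followed by $L$ or $D$. It follows that $Zu$ has phase $0$ for $\omega$.

\begin{lem}[Renormalization]\label{lem:renorm}
Let $u\ne v$ be words in the new alphabet.
\begin{itemize}
\item[(a)] $q\,\nu(Zu,Zv)=p-\nu(u,v)$.
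\item[(b)] The word $u$ is symmetric about $m$ if and only if $Zu$ is symmetric about $m'=q(m+\frac12)$. If $u$ and $v$ are both symmetric about $m$, and $v$ contains no $D$, then $o_{\ceil{m'}}(Zu,Zv)=\pm o_{\ceil m}(u,v)$, with a sign independent of $u$ and $v$.
\end{itemize}
\end{lem}
\begin{proof}
Write $O_t=o_t(Zu,Zv)$, and first let $q\ge3$. The free times in the $n$th block are $a=qn+1$ and $a'=qn+q-1$. The letters between them are fixed; they include $2p-2$ letters $E$ and no $D$. The letter at $a'+1$ is $E$. Hence
\[
 O_{a+1}=O_{a'},\qquad O_{a+q}=-O_{a'+1}.
\]
Read from time $a$, the four blocks are thus ordered $L<D<R<E$. If $u_n=v_n$, then $O_a=\iota(u_n)O_{a+q}$. Comparison with \Eq{eq:order} gives
\begin{equation}\label{eq:reverse}
 O_{qn+1}=-o_n(u,v).
\end{equation}

Among the times $a,\ldots,a+q-1$, the fixed letters produce $2p-1$ flips. Let $J$ be the number of flips at $a$ and $a'$. All of these flips have weight $+1$. By \Eq{eq:reverse}, $J$ is odd exactly when $(u,v)$ does not flip at $n$, and then $J=1$.

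Suppose that $(u,v)$ flips at $n$, so $J$ is $0$ or $2$. If one of $u_n,v_n$ is $E$, then $J=0$. Indeed, either the blocks share a letter of positive orientation at a free time, or the other letter is $D$ and $O_a=O_{a'}$. If neither is $E$, then $J=2$. Indeed, either the blocks share an $E$ at a free time, or the letters are $L$ and $R$ and $O_a=-O_{a'}$. In all cases $J=1-w_n\chi_n$, where $w_n$ and $\chi_n$ refer to $(u,v)$. The total for the block is $2p-w_n\chi_n$, and averaging gives (a).

For $q=2$ there is one free time $a=2n+1$ and one fixed $E$. \Eq{eq:reverse} holds as before, parity gives $J=1-\chi_n$, and (a) follows.

The reflection about $m'$ reverses the sequence of blocks and exchanges the two free times, which gives the first part of (b). If $m=n-\frac12$, then $m'=qn$ and $O_{qn}=-O_{qn+1}=o_n$. If $m=n$ and $q=2$, then $m'=a$. If $m=n$ and $q\ge3$, then $v_n=E$ and $u_n\in\{E,D\}$, so there is no flip at $a$. Since $a<\ceil{m'}\le a'$, the sign $O_{\ceil{m'}}$ differs from $O_a$ only by the orientations of fixed letters. In the last two cases \Eq{eq:reverse} completes the proof.
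\end{proof}

\subsection{Class-$c$ Codes}

Let $\Omega=\omega_1:\ldots:\omega_c$ with $\omega_i=p_i/q_i\in(0,\frac12]$. We call $\Omega$ \emph{admissible} if $q_i$ is odd whenever $i<c$ and some earlier $\omega_j$ differs from $\frac12$. Every string with $c\le2$ is admissible, and so is every string with $q_2,\ldots,q_{c-1}$ odd. For an admissible string the substitutions $Z_i=Z_{\omega_i}$, $i<c$, can be composed, with $Z_1$ taking values in ${\cal A}_2$.

\begin{defn}[Class-$c$ Code]
The \emph{codes of $\Omega$} are the words $Z_1\cdots Z_{c-1}u$, where $u$ is a rotational word for $\omega_c$. Such a code is elliptic or hyperbolic as $u$ is. Its \emph{ancestors} are $s^{(0)}=e$ and $s^{(h)}=Z_1\cdots Z_he$ for $1\le h<c$.
\end{defn}

The ancestor $s^{(h)}$ is an elliptic code of $\omega_1:\ldots:\omega_h$. Up to shifts $\Omega$ has two codes, or one if $\omega_c=\frac12$.

These are the wedge codes of \cite{DMS05}. For $c=2$ and $\omega_1<\frac12$, write $t=t_1+q_1t_2$ with $0\le t_1<q_1$, and let $\theta=\alpha+\omega_2t_2$. The code repeats the elliptic class-one code, except that it has $-$ at
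\[
 t_1=1\ \text{ if }\theta\in[\omega_2,\tfrac12],\qquad
 t_1=q_1-1\ \text{ if }\theta\in[\tfrac12,1-\omega_2].
\]
These intervals are the closed wedges of \cite[Def.~2]{DMS05} in the two ambiguous islands. For example, for $\frac27:\frac29$ the blocks are
\[
\begin{array}{ll}
 E\mapsto{-}{+}{+}{-}{-}{+}{+}, & L\mapsto{-}{-}{+}{-}{-}{+}{+},\\
 R\mapsto{-}{+}{+}{-}{-}{+}{-}, & D\mapsto{-}{-}{+}{-}{-}{+}{-}.
\end{array}
\]
The rotational words $ELLREELRR$ and $EELREELDR$ then give the two codes tabulated there. At class three the same intervals, now for $\omega_3$, restore the symbol $+$ at $(t_1,t_2)\equiv\pm(1,1)$. Repeating this step gives the bent wedges with alternately open and closed boundaries. The map $Z_{1/2}$ is the usual doubling substitution.

\subsection{Crossing Numbers Determine the Code}

Put $Q_0=1$, $Q_h=q_1\cdots q_h$, and
\[
 \rho_h=\frac{p_1}{Q_1}-\frac{p_2}{Q_2}+\cdots+(-1)^{h-1}\frac{p_h}{Q_h}.
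\]
The signs alternate because the sense of rotation reverses from one class to the next. We have $Q_h\rho_h\in\Z$, while $Q_{h-1}\rho_h\equiv\pm\omega_h \bmod 1$. In particular the $\rho_h$ are distinct.

Given $y^{(0)},\ldots,y^{(c-1)}$, we say that a $Q_c$-periodic sequence $x$ has \emph{type $\Omega$} if
\begin{equation}\label{eq:type}
 \nu(x,y^{(h-1)})=\nu(x,\sigma^jx)=\rho_h
 \quad\text{whenever } 1\le h\le c,\ \ Q_{h-1}\mid j,\ \ Q_h\nmid j .
\end{equation}
We use this both for orbits and for words. For words we require least period $Q_c$, and take $y^{(h)}=s^{(h)}$.

\begin{teo}[Symmetric Words of Type $\Omega$]\label{thm:words}
Let $\Omega$ be admissible. The symmetric words of type $\Omega$ are exactly the codes of $\Omega$. If two of them have a common center $m$ and the same value of $o_{\ceil m}(\,\cdot\,,s^{(c-1)})$, then they are equal.
\end{teo}
\begin{proof}
We use induction on $c$, allowing either alphabet at the first level. Let $c=1$. Rotational words have type $\Omega$ by \Lem{lem:phase}, since a shift by $j$ with $q_1\nmid j$ changes the phase. The converse is \Lem{lem:rigid}, which also gives $\theta_m\in\{0,\frac12\}$. By the description of low tails in the proof of \Lem{lem:phase},
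\begin{equation}\label{eq:side}
 u^{\ceil m}\text{ is low if }\theta_m=0,\quad\text{and high if }\theta_m=\tfrac12 .
\end{equation}
So $m$ and $o_{\ceil m}(u,e)$ determine the phase, and hence the word.

Let $c\ge2$ and $\Omega'=\omega_2:\ldots:\omega_c$. The numbers $\rho'_h$ of $\Omega'$ satisfy $q_1\rho_h=p_1-\rho'_{h-1}$. By \Lem{lem:renorm}(a), the conditions (\ref{eq:type}) with $h\ge2$ hold for $Z_1u$ exactly when $u$ has type $\Omega'$.

If $u$ is a code of $\Omega'$, then it has a phase, so $Z_1u$ has phase $0$. \Lem{lem:phase} gives the conditions with $h=1$. It also shows that $q_1$ divides the least period, which is therefore $Q_c$. The word $Z_1u$ is symmetric by \Lem{lem:renorm}(b).

Conversely, let $s$ be symmetric and of type $\Omega$. By \Lem{lem:rigid} it has a phase $\alpha$ for $\omega_1$. The ancestor $s^{(1)}$ has phase $0$, and $\nu(s,s^{(1)})=\rho_2\ne\omega_1$. Hence $\alpha=0$ by \Lem{lem:phase}, and $s=Z_1u$. Each center of $s$ has $\theta\in\{0,\frac12\}$, so it is of the form $q_1(m+\frac12)$ with $m\in\frac12\Z$, and then $m$ is a center of $u$. Thus $u$ is symmetric and of type $\Omega'$, and by induction it is a code of $\Omega'$. Ancestors contain no $D$, so \Lem{lem:renorm}(b) reduces the last assertion for $\Omega$ to that for $\Omega'$.
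\end{proof}

Symmetry cannot be omitted. For $\frac13:\frac12$ the code is $Z_{1/3}(ED)^\infty=({-}{+}{+}{-}{-}{-})^\infty$, but the asymmetric word $Z_{1/3}(EL)^\infty=({-}{+}{+}{-}{-}{+})^\infty$ has the same type.

\section{Continuation of Class-$c$ Orbits}\label{sec:continuation}

We now follow an orbit down from the horseshoe together with all of its ancestors. Their arcs may fold at different values of $k$. To move along all of them at once we use the parity argument known from the mountain climbing problem.

\begin{teo}[Birth of Class-$c$ Orbits]\label{thm:main}
Let $\Omega=\omega_1:\ldots:\omega_c$ be admissible, and let $s$ be a symmetric horseshoe code of least period $Q_c$. The following are equivalent.
\begin{itemize}
\item[(i)] The word $s$ is an elliptic or hyperbolic code of $\Omega$.
\item[(ii)] The arc of $s$ is born at an orbit that lies on the arc of $s^{(c-1)}$ and has winding number $\rho_c$.
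\end{itemize}
At the birth, the multipliers of this parent orbit are $e^{\pm2\pi i\omega_c}$.
\end{teo}
\begin{proof}
The proof is by induction on $c$. As part of the induction we assume that there is a continuous path
\[
 \tau\in[0,\infty)\ \mapsto\ (k,y^{(0)},\ldots,y^{(c-1)})
\]
of orbits with a common parameter $k$, where $y^{(h)}$ lies on the arc of $s^{(h)}$, with two properties.
\begin{itemize}
\item The arc parameter of each $y^{(h)}$ is a function of $\tau$ with finitely many strictly monotone pieces, and tends to infinity. These functions are positive, except that the last one vanishes at $\tau=0$.
\item If $c\ge2$, then $y^{(c-1)}$ always has type $\omega_1:\ldots:\omega_{c-1}$, and $y^{(c-1)}=y^{(c-2)}$ at $\tau=0$.
\end{itemize}
For $c=1$ we take $k=\tau-1$ and $y^{(0)}=x_-$.

\emph{The graph of pairs.} Let $x(b)$ be the arc of $s$, and let $G$ be the set of pairs $(\tau,b)$ at which the path and the arc have the same $k$. Both values of $k$ are piecewise strictly monotone and proper. Hence $G$ is a finite graph, with one unbounded edge for each infinite end of the arc. Call a point of $G$ a boundary point if $\tau=0$ or if $b$ is the birth. At any other point, the path and the arc each have two monotone branches. The edges there correspond to pairs of branches lying on the same side of the common value of $k$, so the degree is $0$, $2$ or $4$.

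Let $G'\subset G$ be the closed subset on which \Eq{eq:type} holds. Away from the boundary $x$ has least period $Q_c$, so all the pairs in \Eq{eq:type} are distinct. By \Lem{lem:conserved} their crossing numbers are locally constant there. By continuity they are constant on each closed edge. So $G'$ is a union of components of $G$. By \Lem{lem:horseshoe}, an unbounded edge lies in $G'$ exactly when the code at that end has type $\Omega$.

\emph{The boundary points of $G'$.} None has $\tau=0$. For $c\ge2$, the equality $y^{(c-1)}=y^{(c-2)}$ would give $\rho_c=\rho_{c-1}$. For $c=1$ we would have $k=-1$, and so $x=y^{(0)}$ with winding number zero.

Consider then a point of $G'$ at which $x$ has least period $Q'<Q_c$. Suppose $Q_{c-1}\nmid Q'$. Applying \Eq{eq:type} with $j=Q_{c-1}+Q'$ gives $\nu(x,\sigma^jx)=\rho_h$ for some $h<c$. But $\sigma^jx=\sigma^{Q_{c-1}}x$, so this number is also $\rho_c$, a contradiction. Hence $Q'=Q_{c-1}q'$ with $q'<q_c$, and
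\[
 Q'\nu(x,y^{(c-1)})=Q'\rho_c\equiv\pm q'\omega_c\not\equiv0 \bmod 1.
\]
Both orbits are $Q'$-periodic, so \Lem{lem:conserved} forces $x=y^{(c-1)}$. The winding number of this orbit is then $\rho_c$.

\emph{(i) implies (ii).} By \Th{thm:words}, the unbounded edge belonging to $s$ lies in $G'$. Start along it, and walk without repeating an edge. Since the degrees are even away from the boundary, the walk either reaches a boundary point or leaves along a second unbounded edge.

Suppose that it leaves without meeting the boundary. Then the other end of the arc is a code $s'\ne s$ of type $\Omega$. Choose a center of the rotational word that defines $s$. By \Lem{lem:renorm}(b) it gives a common center $m$ of $s$ and $s^{(c-1)}$, and so of all orbits on their arcs. By \Lem{lem:conserved} the sign of $x_{\ceil m}-y^{(c-1)}_{\ceil m}$ is constant along the walk. \Lem{lem:horseshoe} and \Th{thm:words} now give $s'=s$, a contradiction.

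So the walk reaches a boundary point, and (ii) follows from the previous step. Stop the walk at the first such point, remove its loops, and reverse it. When $s$ is the elliptic code built from phase $0$, this is the path required for the next step of the induction.

Since $Q_{c-1}\rho_c\equiv\pm\omega_c$, the multipliers of the parent are as stated if $\omega_c<\frac12$. Let $\omega_c=\frac12$. A limit of the normalized differences $x-y^{(c-1)}$ is a nonzero solution of the variational equation with period $2Q_{c-1}$. As $1$ is not a multiplier, both multipliers are $-1$.

\emph{(ii) implies (i).} Let $y$ be the orbit at which the arc of $s$ is born. Each pair $(\tau,0)$ with $y^{(c-1)}(\tau)=y$ lies in $G'$. Indeed, the conditions with $h<c$ hold by the inductive hypothesis, and those with $h=c$ say that $\nu(y,y)=\rho_c$. By the analysis above, these are all the boundary points of $G'$.

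Since $1$ is not a multiplier of $y$, the $Q_{c-1}$-periodic orbits near $y$ form a single graph over $k$, which the arc of $s^{(c-1)}$ traverses once. Fix a small $b>0$, and let $y'$ be the point of this graph with the same $k$ as $x(b)$. The edges that end at boundary points of $G'$ correspond one-to-one to the times $\tau$ with $y^{(c-1)}(\tau)=y'$. The arc parameter of $y^{(c-1)}(\tau)$ runs from $0$ to $\infty$, so it takes each positive value other than its turning values an odd number of times. Thus the total degree of the boundary points of $G'$ is odd. All other degrees are even, so $G'$ contains an unbounded edge. The arc has only one infinite end, so $s$ has type $\Omega$, and \Th{thm:words} gives (i).
\end{proof}

The case $c=2$ proves Conjecture~2 of \cite{DMS05} in the form tested there: each orbit with a class-two wedge code collides with its class-one parent at the predicted multipliers. It also shows that no other symmetric horseshoe orbit of that period is born there. For class one we can account for every bifurcating orbit, without assuming that it is symmetric or that it reaches the horseshoe.

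\begin{teo}[Class-One Orbits]\label{thm:classOne}
Let $\omega=p/q\in(0,\frac12]$. Every nonconstant $q$-periodic orbit sufficiently near $(x_-,k(\omega))$ lies on the arc of a rotational word for $\omega$. Thus, up to shifts, exactly two families bifurcate (one if $q=2$), and each continues to the horseshoe with its wedge code. For $q\ge3$, the arc of the word with phase $\alpha$ satisfies
\begin{equation}\label{eq:birth}
 x_t=x_--a\cos2\pi\theta_t+O(a^2),\qquad a>0,
\end{equation}
near its birth.
\end{teo}
\begin{proof}
For $q=2$ the only nonconstant solutions are $x_t=-1\pm(-1)^t\sqrt{k-3}$. Let $q\ge3$. By \Lem{lem:local} in the Appendix, the nearby solutions form $2q$ half-branches of the form (\ref{eq:birth}), one for each phase $\alpha'\in\frac1{2q}\Z/\Z$. By \Th{thm:main}, the arcs of the $2q$ rotational words are born at this point. An arc is determined by any of its pieces, so they arrive along different half-branches, and hence along all of them.

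Let $m$ be a center of the word with phase $\alpha$. Its half-branch is symmetric about $m$, so $\alpha'=\alpha$ or $\alpha'=\alpha+\frac12$. By \Eq{eq:side} and Lemmas~\ref{lem:conserved} and~\ref{lem:horseshoe}, $x_{\ceil m}<x_-$ along the arc exactly when $\theta_m=0$. This selects $\alpha'=\alpha$.
\end{proof}

This proves Conjecture~1 of \cite{DMS05} for all periodic orbits, including those born where the twist is reversed.

\section{Symbol Boundary and Irrational Rotation Numbers}\label{sec:boundary}

An orbit meets a symmetry line when $x_{t+1}=x_t$, or when $\Delta_t=x_{t+1}-x_{t-1}$ vanishes. The signs of these two quantities therefore locate it relative to all images of the symmetry lines. For class-one orbits the signs are those of a rigid rotation.

\begin{cor}[Symbol Boundary]
Let $\omega<\frac12$ be rational. At every point of the arc of a rotational word $s$, other than the birth,
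\begin{equation}\label{eq:signs}
 \sgn(x_{t+1}-x_t)=\sgn\sin2\pi\theta_{t+1/2},\qquad
 \sgn\Delta_t=\sgn\sin2\pi\theta_t .
\end{equation}
In particular, $s_t=-$ if and only if $\Delta_{t-1}<0\le\Delta_t$ or $\Delta_t<0<\Delta_{t+1}$.
\end{cor}
\begin{proof}
The left sides of \Eq{eq:signs} vanish exactly when $t+\frac12$, respectively $t$, is a center. The least period is $q$, so the centers are the points $m+\frac q2\Z$ everywhere on the arc. These are also the zeros of the right sides. The other signs are therefore constant along the arc, and near the birth they are given by \Eq{eq:birth}. The two conditions on $\Delta$ then say that $\theta_t\in[0,\omega)$ or $\theta_t\in(-\omega,0)$.
\end{proof}

Along the arc of the elliptic word of phase $0$ we have $x_1=x_{-1}$ and $x_0<x_-$. Thus $(x_0,x_1)$ stays on the ray called dominant in \cite{DMS05}. Since the arc passes over every $k>k(\omega)$, we can also take limits in $\omega$ at fixed $k$.

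\begin{teo}[Irrational Rotation Numbers]\label{thm:irrational}
Let $\omega\in(0,\frac12)$ be irrational and let $k>k(\omega)$. Then $f$ has a compact invariant set $\Lambda$ with a continuous surjection $\Theta:\Lambda\to\R/\Z$ such that $\Theta\circ f=\Theta+\omega$.
\end{teo}
\begin{proof}
Choose rationals $\omega_n\to\omega$ with $k(\omega_n)<k$. For each of them take an orbit with parameter $k$ on the arc of a rotational word. Let $\hat\Lambda\subset\R^2\times\R/\Z$ be the set of limits of points $(x_t,x_{t+1},\theta_t)$ of these orbits as $n\to\infty$. It is nonempty, compact, and invariant under the product of $f$ with the rotation by $\omega$. Hence it projects onto the circle. Let $\Lambda$ be its projection to the plane. If $(z,\theta)\in\hat\Lambda$ and $x$ is the orbit of $z$, then \Eq{eq:signs} gives
\begin{equation}\label{eq:weak}
 (x_{t+1}-x_t)\sin2\pi\bigl(\theta+\omega(t+\tfrac12)\bigr)\ge0\quad\text{for all }t .
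\end{equation}

First, $\Lambda$ contains no fixed point $(\xi,\xi)$. Otherwise, for any $T$, some orbit segments of length $T$ would converge to $\xi$. Their differences $x_{t+1}-x_t$ solve \Eq{eq:jacobi} with $V_t=x_{t+1}+x_t\to2\xi$, so they have $2\rho(2\xi)T+O(1)$ zeros. By \Eq{eq:signs} they have $2\omega_nT+O(1)$ zeros. Thus $\xi$ would have winding number $\omega$. But that of $x_+$ is zero, and that of $x_-$ exceeds $\omega$.

Now suppose that $(z,\theta)$ and $(z,\theta')$ lie in $\hat\Lambda$, with $\theta\ne\theta'$. The two sines in \Eq{eq:weak} have opposite signs for infinitely many $t$, and then $x_{t+1}=x_t$. So $x$ has two centers, and is periodic, say with period $Q$. It is not constant, so $x_{t+1}\ne x_t$ for some $t$. By \Eq{eq:weak} the sine then cannot take both signs on $t+Q\Z$, which is impossible for irrational $\omega$. Hence the compact set $\hat\Lambda$ is the graph of a function $\Theta$, which is therefore continuous.
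\end{proof}

\section{Conclusion}

We have proved that the wedge codes of Dullin, Meiss and Sterling are the codes obtained by continuation, for all rational rotation numbers at classes one and two and for admissible strings of any length. Crossing numbers confine a branch so strongly that it can end only on its parent, while symmetry leaves it only one code in the horseshoe.

The following questions are not settled by these arguments.
\begin{itemize}
\item Is the class-$c$ rule correct for strings that are not admissible, such as $\frac13:\frac14:\omega_3$? Here the elliptic word in ${\cal A}_4$ has a letter at $\theta=\frac12$, which \Lem{lem:rigid} leaves free to be $R$, $D$ or $L$.
\item Are the arcs free of singular points, and how does the winding number vary along them? If it took the value $\rho_c$ several times, there could be further satellites that never reach the horseshoe.
\item Does the set $\Lambda$ of \Th{thm:irrational} contain an invariant circle or a cantorus? We have proved a semiconjugacy, but have no bound on its fibers, and we have not continued individual quasiperiodic orbits.
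\end{itemize}

\appendix
\section{The Bifurcation at the Fixed Point}

\begin{lem}\label{lem:local}
Let $\omega=p/q<\frac12$. The nonconstant $q$-periodic orbits near $(x_-,k(\omega))$ form exactly $2q$ half-branches
\[
 x_t=x_--a\cos2\pi(\alpha+\omega t)+O(a^2),\qquad a>0,\quad \alpha\in\tfrac1{2q}\Z/\Z .
\]
\end{lem}
\begin{proof}
Use $\lambda=x_-(k)$ as the parameter, and put $\lambda_0=\cos2\pi\omega$ and $\zeta=e^{2\pi i\omega}$. For $v=x-\lambda$, \Eq{eq:henon} becomes
\[
 v_{t+1}+v_{t-1}-2\lambda v_t-v_t^2=0 .
\]
At $\lambda_0$ the kernel of the linear part consists of the sequences $z\zeta^t+\bar z\zeta^{-t}$. Lyapunov--Schmidt reduction gives $v_t=z\zeta^t+\bar z\zeta^{-t}+O(|z|^2)$, together with one complex equation that is equivariant under $z\mapsto\zeta z$ and $z\mapsto\bar z$. Any such equation has the form
\[
 Az+B\bar z^{\,q-1}=0,
\]
where $A$ and $B$ are smooth real functions of $|z|^2$, $\mathrm{Re}\,z^q$ and $\lambda$ \cite{Golubitsky88}. At $z=0$ we have $A=2(\lambda_0-\lambda)$.

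To find $B$ at the bifurcation point, keep only the terms $\gamma_nz^n\zeta^{nt}$ of $v$ that are free of $\bar z$. They satisfy $\gamma_1=1$ and
\[
 (\zeta^n+\zeta^{-n}-\zeta-\zeta^{-1})\,\gamma_n=\sum_{j=1}^{n-1}\gamma_j\gamma_{n-j},\qquad 2\le n\le q-2 .
\]
The resonant term of order $q-1$ gives $B=-\sum_{j=1}^{q-2}\gamma_j\gamma_{q-1-j}$. For $p=1$ each factor on the left is negative, so $\gamma_n$ has the sign $(-1)^{n-1}$ by induction. All terms of $B$ then have the same sign, and $B\ne0$. For general $p$, the number $B$ is a Galois conjugate of this one in the $q$th cyclotomic field, so it is again nonzero.

If $z^q$ is not real, then $z$ and $\bar z^{\,q-1}$ are independent over $\R$, and a solution would require $B=0$. Hence all nearby solutions lie on the $2q$ rays $z=-\frac a2e^{2\pi i\alpha}$ with $\alpha\in\frac1{2q}\Z$. On each ray the equation is $A\pm B|z|^{q-2}=0$. By the implicit function theorem it has a unique solution $\lambda$ near $\lambda_0$ for each small $a$.
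\end{proof}

\end{document}
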